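\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\title[Simplicity and Urysohn metric spaces]{Simplicity of the isometry groups of Urysohn metric spaces with arbitrary spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{defin}{Definition}[section]
\newtheorem{lem}[defin]{Lemma}
\newtheorem{coroll}[defin]{Corollary}
\newtheorem*{main*}{Main Theorem}
\newtheorem*{obs*}{Observation}
\newtheorem*{claim*}{Claim}
\newtheorem*{quest*}{Question}
\newtheorem*{problem*}{Open Problem}

\newcommand{\U}{\boldsymbol{U}}
\newcommand{\V}{\boldsymbol{V}}
\newcommand{\Rat}{\mathbb Q}


\begin{document}

\begin{abstract}
A countable Urysohn space is a countable homogeneous metric space containing every finite metric space whose distances lie in its spectrum. We decide for every spectrum whether the isometry group is simple: it is so exactly when the spectrum is bounded, archimedean, and has at least two positive elements. If the spectrum is unbounded and archimedean, then each unbounded isometry normally generates the whole group.

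The cases known before depend on a canonical amalgamation, which a general spectrum does not provide. Our proof needs none, and it also works when the triangle inequality is required to be strict. This answers a question of Evans, Hubi\v{c}ka, Kone\v{c}n\'y, Li and Ziegler: the automorphism group of the sharp Urysohn space is simple modulo bounded automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

An isometry $g$ of a metric space is \emph{bounded} if the distances $d(x,gx)$ have a finite supremum. The bounded isometries form a normal subgroup, and Cameron and Vershik \cite{CV} showed that for the Urysohn space this subgroup is proper and dense. Tent and Ziegler proved that the quotient is simple \cite{TZ1}, and then that the isometry group of the Urysohn space of diameter 1 is simple \cite{TZ2}. Evans, Hubi\v{c}ka, Kone\v{c}n\'y, Li and Ziegler \cite{EHKLZ} extended the second result to a large class of generalized metric spaces, which includes the primitive Urysohn spaces with a finite number (at least two) of positive distances.

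All these proofs use a \emph{stationary independence relation}. For metric spaces it comes from amalgamating over a common part by making each new distance as large as possible. A largest choice need not exist. Call a metric space \emph{sharp} if $d(x,z)<d(x,y)+d(y,z)$ for all distinct $x,y,z$. The finite sharp spaces with rational distances have a Fra\"{\i}ss\'e limit, the \emph{sharp Urysohn space}, in which the possible values of a new distance form an open interval. The following is asked in the concluding section of \cite{EHKLZ}.

\begin{quest*}[\cite{EHKLZ}]
Is the automorphism group of the sharp Urysohn space simple modulo bounded automorphisms?
\end{quest*}

The same obstacle arises for ordinary metric spaces. Let $S$ be a countable set of non-negative reals containing $0$ and a positive number. A countable homogeneous metric space with set of distances $S$ is an \emph{ordinary Urysohn space with spectrum $S$} if every finite metric space with distances in $S$ embeds into it. It exists precisely when $S$ satisfies the 4-values condition \cite{DLPS,Sa}. Examples with no largest amalgam are $S=\Rat\cap[0,1)$, and any $S$ whose positive elements are dense in $(0,\infty)$ and linearly independent over $\Rat$. A \emph{sharp Urysohn space with spectrum $S$} is defined in the same way within the class of sharp spaces.

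In this paper we treat all of these spaces together. Say that an initial segment $E$ of $S$ is \emph{closed} if it contains every $c\in S$ such that $c\leq a+b$ (in the sharp case, $c<a+b$) for some $a,b\in E$. The spectrum is \emph{archimedean} if $S$ is the only closed initial segment containing a positive number. Our result is the following.

\begin{main*}
Let $\U$ be a countable Urysohn space, ordinary or sharp, with spectrum $S$. Let $G$ be its isometry group and $B$ the subgroup of bounded isometries.
\begin{enumerate}
\item The group $G$ is simple if and only if $S$ is bounded, archimedean, and has at least two positive elements.
\item If $S$ is unbounded and archimedean and $g\in G\setminus B$, then every element of $G$ is a product of $48$ conjugates of $g$ and $g^{-1}$. Hence $B$ is the largest proper normal subgroup of $G$, and $G/B$ is simple.
\end{enumerate}
\end{main*}

We give the deduction now, from lemmas which occupy the rest of the paper.

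\begin{proof}
Let $S$ be archimedean with at least two positive elements. Let $g\neq1$, and let $g$ be unbounded if $S$ is. By Lemma~\ref{lem:comm}, some product $h$ of a conjugate of $g^{-1}$ with $g$ is $\eta$-mobile, where $\eta>0$, and $\eta=\infty$ if $S$ is unbounded. Lemma~\ref{lem:polygon} applies to $h$, with $N$ given by Lemma~\ref{lem:arch}(4) if $S$ is bounded and with $N=1$ otherwise. So every element of $G$ is a product of $12N+12$ conjugates of $h$, and thus of $24N+24$ conjugates of $g^{\pm1}$. The inequality $B\neq G$ in (2) and the necessity of the conditions in (1) are Lemma~\ref{lem:notsimple}.
\end{proof}

The non-negative rationals form an unbounded archimedean spectrum in the sharp sense, so the answer to the question is yes. The theorem also passes to complete separable spaces with arbitrary distance sets (Corollary~\ref{cor:complete}).

The main tool comes from the work of Bonato, Laflamme, Pawliuk and Sauer \cite{BLPS} on the distinguishing number of Urysohn spaces. They tell two points apart by attaching a new point at two different prescribed distances from them, while keeping the other new distances above a prescribed floor \cite[Lemmas 2.5 and 4.2]{BLPS}. This requires no largest amalgam. We apply it to a point and its image under an isometry, and we replace independence throughout by finitely many floors. The loss incurred is recovered by Lemma~\ref{lem:split}, which says that two consecutive amalgamations with high enough floors are as good as one ideal amalgamation.

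Several other ingredients are due to earlier authors. The Baire category scheme is that of Lascar \cite{La}, Macpherson and Tent \cite{MT}, and Tent and Ziegler \cite{TZ1}. Our mobile isometries are modelled on the almost maximally moving automorphisms of \cite{TZ1}, and the use of a commutator to increase displacement is from \cite{TZ2,EHKLZ}. The addition of cuts below is a version of Conant's completion of a distance set \cite{Co}. For recent extensions of the Tent--Ziegler method to hypertournaments and oriented graphs, see \cite{BSWY}.

\section{General Notions and Preliminaries}

Fix $\U$, $S$ and $G$ as in the Main Theorem. For finite $A\subseteq\U$, let $G_A$ be the pointwise stabilizer of $A$. These subgroups form a neighbourhood basis of the identity for a Polish group topology on $G$. Write $y\equiv_A x$ if $d(y,a)=d(x,a)$ for all $a\in A$; by homogeneity this means that $y\in G_Ax$.

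\begin{defin}
A \emph{cut} is a non-empty initial segment of $S$, and it is \emph{proper} if it differs from $S$. A number $a\in S$ used as a cut stands for $S\cap[0,a]$. For positive $a,b\in S$ put
\[
a\oplus b=\{c\in S:c\leq a+b\}\quad\text{or}\quad a\oplus b=\{c\in S:c<a+b\},
\]
in the ordinary and the sharp case respectively. Put $a\oplus0=0\oplus a=S\cap[0,a]$. The \emph{sum} $C\oplus D$ of two cuts is the union of the cuts $a\oplus b$ with $a\in C$ and $b\in D$.
\end{defin}

Cuts are linearly ordered by inclusion, and minima of cuts refer to this order. The sum is commutative and monotone, and contains each summand. In both cases the triangle inequality reads $d(x,z)\in d(x,y)\oplus d(y,z)$, for all $x,y,z$.

\begin{lem}
The sum of cuts is associative.
\end{lem}

\begin{proof}
By commutativity it suffices to show $(a\oplus b)\oplus e\subseteq a\oplus(b\oplus e)$ for positive $a,b,e\in S$. Let $c\in t\oplus e$ with $t\in a\oplus b$. We may take $t\geq a,b$. If $c\leq t$ or $c\leq e$ there is nothing to prove. Otherwise the triangles with sides $a,b,t$ and $t,e,c$ embed into $\U$. Homogeneity gives points with
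\[
d(x,y)=a,\quad d(y,z)=b,\quad d(x,z)=t,\quad d(z,w)=e,\quad d(x,w)=c.
\]
Then $d(y,w)\in b\oplus e$ and $c\in a\oplus d(y,w)$.
\end{proof}

The next remark is immediate from the definition of the sum. We refer to it as \emph{continuity}.

\begin{obs*}
Consider finitely many conditions $e\in t_1\oplus\dots\oplus t_k$, where each $t_i$ is either fixed or a variable with an assigned cut. Suppose that the conditions hold when each variable is replaced by its cut. Then each variable has a \emph{floor}, a number in its cut, such that the conditions hold whenever all variables are at least their floors.
\end{obs*}

Consider a finite connected graph with edges labelled by elements of $S$, where the label $0$ is allowed. Let $D(p,q)$ be the least sum of the labels along a path from $p$ to $q$. A cycle is \emph{metric} if each of its labels belongs to the sum of the others, and the graph is \emph{consistent} if all its cycles are metric. It is enough to check chordless cycles. Indeed, in a shortest non-metric cycle a chord could replace the arc which it spans and which avoids the offending edge, giving a shorter non-metric cycle.

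The following extends \cite[Lemma 2.5]{BLPS}, where there is a single floor.

\begin{lem}\label{lem:complete}
Given a consistent graph and numbers $\mu(p,q)\in D(p,q)$, there is a map $\iota$ from its vertices to $\U$ such that $d(\iota p,\iota q)$ is the label of $pq$ for every edge $pq$, and $d(\iota p,\iota q)\geq\mu(p,q)$ for all $p,q$. If a given clique is labelled by the distances between given points of $\U$, then $\iota$ may be chosen to send its vertices to those points.
\end{lem}

\begin{proof}
Add the missing edges one at a time, keeping all labels and all numbers $\mu(p,q)$ in the corresponding cuts $D(p,q)$. Suppose that $xy$ receives a label $v\in D(x,y)$. The sum along a path from $p$ to $q$ through the new edge contains $D(p,x)\oplus v\oplus D(y,q)$, or the same expression with $x$ and $y$ exchanged. With $D(x,y)$ in place of $v$, both expressions contain $D(p,q)$. So by continuity every large enough $v\in D(x,y)$ will do, and we take one with $v\geq\mu(x,y)$.

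We end with a consistent complete graph. After vertices at distance $0$ are identified, it is a metric space with distances in $S$, which is sharp in the sharp case. Universality and homogeneity give $\iota$.
\end{proof}

For finite non-empty $A\subseteq\U$ define the cut
\[
d_A(x,y)=\min_{a\in A}\ d(x,a)\oplus d(a,y).
\]
It contains $d(x,y)$, and it depends only on the distances from $x$ and $y$ to the points of $A$.

\begin{coroll}\label{cor:floor}
Let $X,W\subseteq\U$ be finite, and let $\mu(x,w)\in d_A(x,w)$ for $x\in X$ and $w\in W$. Then some $u\in G_A$ satisfies $d(ux,w)\geq\mu(x,w)$ for all such $x,w$.
\end{coroll}

\begin{proof}
Take disjoint copies of $A$, $X$ and $W$, and form cliques on $A\cup X$ and $A\cup W$ labelled by the distances in $\U$. Every chordless cycle is a triangle in one of the cliques, and $D(x,w)=d_A(x,w)$. Apply Lemma~\ref{lem:complete}, keeping $A\cup W$ in place, and then use homogeneity.
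\end{proof}

The cut $d_A(x,y)$ may have no largest element. The next lemma compensates for this.

\begin{lem}\label{lem:split}
For all $x,x',x''\in\U$ there are numbers $e\in d_A(x,x')$ and $e'\in d_A(x',x'')$ such that $d_A(x,x'')\subseteq e\oplus e'$.
\end{lem}

\begin{proof}
Let $C=d_A(x,x')$ and $C'=d_A(x',x'')$, and put $e_0=d(x,x')\in C$ and $e_0'=d(x',x'')\in C'$. If $a\in A$ attains the minimum defining $C$, then
\[
d_A(x,x'')\subseteq d(x,a)\oplus d(a,x'')\subseteq d(x,a)\oplus d(a,x')\oplus e_0'=C\oplus e_0'.
\]
Symmetrically, $d_A(x,x'')\subseteq e_0\oplus C'$. If $C'$ has a largest element $e'$, take $e=e_0$. Otherwise choose $e'\in C'$ with $e'>e_0'$, and then $e\in C$ with $e>\sup C-(e'-e_0')$. Every $c\in C\oplus e_0'$ satisfies $c\leq\sup C+e_0'<e+e'$, and so lies in $e\oplus e'$.
\end{proof}

\section{Archimedean spectra}

Throughout this section, $S$ is archimedean and has at least two positive elements. Write $ks$ for the $\oplus$-sum of $k$ copies of $s$. For $s>0$ the union of the cuts $ks$ is closed, and so equals $S$.

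\begin{lem}\label{lem:arch}
The following hold.
\begin{enumerate}
\item If $C$ is a proper cut and $0<s\in S$, then $C\oplus s$ strictly contains $C$.
\item If $0$ is a limit point of $S$, then $S$ is dense in $[0,\sup S)$.
\item If $S$ is bounded, then $w\oplus w=S$ for some $w\in S$ with $w<\sup S$.
\item If $S$ is bounded and $\eta>0$, then for some $N\geq1$ the sum of any $N$ elements of $S$, each at least $\eta$, is $S$.
\end{enumerate}
\end{lem}

\begin{proof}
If $C\oplus s=C$, then $C$ contains every $ks$. This proves (1). Applied to $C=S\cap[0,t]$, it shows that $S$ meets $(t,t+s]$ whenever $0\leq t<\sup S$, which gives (2).

For (3), if $S$ has no maximum, then take any $w>\frac12\sup S$. If $S$ has a maximum $M$, then apply (1) to $C=S\setminus\{M\}$ and a positive $s\in C$. We get $M\in c\oplus s$ for some $c\in C$, and take $w=\max\{c,s\}$.

For (4) we may assume that some element of $S$ is at least $\eta$. Let $m>0$ be the infimum of these elements, and pick $s\in S$ with $m\leq s<2m$. The sum of any two of them contains $s$. If $w\in ks$, then $N=4k$ works.
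\end{proof}

\subsection{Markers in $\U$}

From now on $A$ is a finite non-empty subset of $\U$. For $g\in G$ write $\delta_g(x)=d(x,gx)$, and put
\[
\Theta^g_A(x,x')=\min_{a,a'\in A}\ d(x,a)\oplus d(a,ga')\oplus d(a',x'),\qquad \Theta_A^g(x)=\Theta_A^g(x,x).
\]
We omit $g$ from $\delta$ and $\Theta$ when it is clear. The cut $\Theta_A(x,x')$ contains $d(x,gx')$, and it is unchanged when $x$ or $x'$ is moved by an element of $G_A$. If $x,x'\in A$, then its maximum is $d(x,gx')$. If $x\notin A$, then it contains a positive number. The triangle inequality gives, for all $z,z'\in\U$,
\begin{equation}\label{eq:theta}
\Theta_A(x,x')\subseteq d_A(x,z)\oplus d(z,gz')\oplus d_A(z',x').
\end{equation}

\begin{defin}
Let $0<\eta\leq\infty$. An isometry $g$ is \emph{$\eta$-mobile} if for all $A$, $x$ and $\mu\in\Theta_A(x)$ there is $y\equiv_Ax$ with $\delta(y)\geq\min\{\mu,\eta\}$.
\end{defin}

Our aim is to find a mobile isometry in the normal closure of a given one. The first three lemmas hold for every $g\in G$.

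\begin{lem}\label{lem:enlarge}
Let $A'\supseteq A$ be finite, $\theta\in\Theta_A(x)$, and $\mu(z)\in d_A(x,z)$ for $z\in A'$. Then there is $y\equiv_Ax$ with $\theta\in\Theta_{A'}(y)$ and $d(y,z)\geq\mu(z)$ for all $z\in A'$.
\end{lem}

\begin{proof}
By \eqref{eq:theta} and continuity, $\theta\in\Theta_{A'}(y)$ holds once the distances $d(y,z)$ reach suitable floors in the cuts $d_A(x,z)$. Apply Corollary~\ref{cor:floor}.
\end{proof}

The point $b$ in the next lemma is a \emph{marker}: it separates $y$ from $gy$ by being near the one and far from the other.

\begin{lem}\label{lem:marker}
Let $r,\nu\in S$. Suppose that $b$ is at distance $r$ from some $y_0\equiv_Ax$, that $\nu\in d(x,a)\oplus d(ga,b)$ for all $a\in A$, and that $\nu\in r\oplus\delta(b)$. Then $\nu\in r\oplus\delta(y)$ for some $y\equiv_Ax$.
\end{lem}

\begin{proof}
The hypotheses say that $\nu\in d_{A\cup\{b\}}(y_0,g^{-1}b)$. By Corollary~\ref{cor:floor} there is $y\equiv_{A\cup\{b\}}y_0$ with $d(y,g^{-1}b)\geq\nu$. Now $\nu\leq d(gy,b)\in\delta(y)\oplus r$.
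\end{proof}

\begin{lem}\label{lem:behind}
Let $A^+=A\cup gA$ and $0<r\in S$. Let $\nu\in r\oplus\Theta_A(x)$ and $\theta\in r\oplus r\oplus\Theta_A(x)$. There is a point $b_0$, at distance at least $r$ from each point of $A^+$ and with $\theta\in\Theta_{A^+}(b_0)$, which has the following property. If $\nu\in r\oplus\delta(b)$ for some $b\equiv_{A^+}b_0$, then $\nu\in r\oplus\delta(y)$ for some $y\equiv_Ax$.
\end{lem}

\begin{proof}
To the clique $A^+$ add a vertex $y_0$, joined to each $a\in A$ with label $d(x,a)$, and a vertex $b_0$, joined only to $y_0$ with label $r$. This graph is consistent, and $D(b_0,z)=r\oplus d_A(x,z)$ for $z\in A^+$. Consider the conditions
\[
r\leq d(b_0,z),\qquad \nu\in d(x,a)\oplus d(ga,b_0),\qquad \theta\in d(b_0,z)\oplus d(z,gz')\oplus d(z',b_0),
\]
for $a\in A$ and $z,z'\in A^+$. By the definition of $\Theta$ and by \eqref{eq:theta}, they hold when the distances from $b_0$ are replaced by the cuts $D(b_0,\cdot)$. So continuity and Lemma~\ref{lem:complete} give points $y_0,b_0$ satisfying them. Any $b\equiv_{A^+}b_0$ with $\nu\in r\oplus\delta(b)$ is then a marker as in Lemma~\ref{lem:marker}.
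\end{proof}

For the rest of the section, $g\neq1$, and $g$ is unbounded if $S$ is unbounded.

\begin{lem}\label{lem:almost}
There is $\eta_0>0$, with $\eta_0=\infty$ if $S$ is unbounded and $\eta_0<\sup S$ otherwise, such that the following holds. Whenever $\theta,s\in S$, $s>0$ and $\theta\oplus s\subseteq\Theta_A(x)$, there is $y\equiv_Ax$ with $\delta(y)>\theta$ or $\delta(y)\geq\eta_0$.
\end{lem}

\begin{proof}
Suppose first that $S$ is bounded. Take $w$ from Lemma~\ref{lem:arch}(3), and a point $p$ with $\delta(p)>0$. By Lemma~\ref{lem:arch}(1) there is $w_1\in w\oplus\delta(p)$ with $w_1>w$. Put $\eta_0=w_1-w$.

\begin{claim*}
If $b_0$ is at distance at least $w$ from each point of a finite non-empty set $F$, then $w_1\in w\oplus\delta(b)$ for some $b\equiv_Fb_0$.
\end{claim*}

To prove the claim, use Corollary~\ref{cor:floor} over $\{p\}$ to find $c$ with $d(c,p)=w$, $d(c,g^{-1}p)\geq w_1$, and $d(c,z)\geq w$ for all $z\in F\cup gF$. Then $w_1\leq d(gc,p)\in\delta(c)\oplus w$. As $w\oplus w=S$, every triangle with all sides at least $w$ is metric. Hence some $b_1\equiv_Fb_0$ has $d(b_1,c)=w$. Also $d(b_0,z)\oplus d(gz,c)=S$ for $z\in F$. Lemma~\ref{lem:marker}, with $c$ as marker, proves the claim.

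By the claim and Lemma~\ref{lem:behind} with $r=w$, for each $\nu\in w\oplus\Theta_A(x)$ with $\nu\leq w_1$ there is $y\equiv_Ax$ such that $\nu\in w\oplus\delta(y)$. If $w_1\in w\oplus\Theta_A(x)$, then $\nu=w_1$ gives $\delta(y)\geq\eta_0$. Otherwise $w\oplus\theta$ is proper, and we take $\nu\in(w\oplus\theta\oplus s)\setminus(w\oplus\theta)$. This $\nu$ is less than $w_1$, and it gives $\delta(y)>\theta$.

Now suppose that $S$ is unbounded. Let $L\in S$ be an upper bound of $\Theta_A(x)$, and choose $c$ with $\delta(c)>2L+\max_{a\in A}\delta(a)$. Since $\delta(c)\leq2d(c,ga)+\delta(a)$, we have $d(c,ga)\geq L$ for all $a\in A$. Start with the clique $Q=A\cup gA\cup\{c,g^{-1}c\}$. Add a vertex $y_0$ joined to each $a\in A$ with label $d(x,a)$. Let $R\in S$ be at least as large as all labels so far, and add a vertex $b$ joined to $y_0$ and to $c$ with label $R$. A cycle through $b$ has two edges with the largest label, so the graph is consistent. For $z\in Q$,
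\[
D(b,z)=R\oplus\min\{d_A(x,z),\,d(c,z)\}.
\]
By the choice of $L$ and $c$, the cut $R\oplus\Theta_A(x)$ is contained in $D(b,g^{-1}c)$ and in each $d(x,a)\oplus D(b,ga)$.

Take $\nu\in(R\oplus\theta\oplus s)\setminus(R\oplus\theta)$. By continuity and Lemma~\ref{lem:complete}, the graph can be realized over $Q$ so that $d(b,g^{-1}c)\geq\nu$ and $\nu\in d(x,a)\oplus d(ga,b)$ for all $a\in A$. Then $\nu\leq d(gb,c)\in\delta(b)\oplus R$. Lemma~\ref{lem:marker} gives $y\equiv_Ax$ with $\nu\in R\oplus\delta(y)$, and hence $\delta(y)>\theta$.
\end{proof}

Lemma~\ref{lem:almost} falls short of mobility by the summand $s$. One commutator closes the gap.

\begin{lem}\label{lem:comm}
There are $u\in G$ and $\eta>0$, with $\eta=\infty$ if $S$ is unbounded, such that $u^{-1}g^{-1}ug$ is $\eta$-mobile.
\end{lem}

\begin{proof}
For bounded $S$, put $\eta=\eta_0/5$ if $0$ is a limit point of $S$, and $\eta=\inf(S\setminus\{0\})$ otherwise.

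\begin{claim*}
If $r\in S$, $0<r<\eta$ and $\nu\in r\oplus\Theta_A(x)$, then there is $y\equiv_Ax$ with $\nu\in r\oplus\delta(y)$ or $\delta(y)\geq\eta$.
\end{claim*}

There is no such $r$ if $S$ is bounded and $0$ is not a limit point. In the other bounded case we may assume that $\nu\leq3\eta$. For otherwise Lemma~\ref{lem:arch}(2) lets us replace $\nu$ by some $\nu'\in S\cap[2\eta,3\eta]$, and $\nu'\in r\oplus\delta(y)$ implies $\delta(y)\geq\eta$.

Choose $\theta\in\Theta_A(x)$ with $\theta\leq\nu$ and $\nu\in r\oplus\theta$. In all cases $\theta<\eta_0$ and $\theta\oplus r$ is proper. Pick $\theta^+\in(\theta\oplus r\oplus r)\setminus(\theta\oplus r)$, and let $b_0$ be given by Lemma~\ref{lem:behind} for $\nu$ and $\theta^+$. Then $\theta\oplus r\subseteq\Theta_{A^+}(b_0)$, so Lemma~\ref{lem:almost} gives $b\equiv_{A^+}b_0$ with $\delta(b)>\theta$. Thus $\nu\in r\oplus\delta(b)$, and the claim follows from Lemma~\ref{lem:behind}. Note that the claim also holds, with the same $\eta$, for each conjugate of $g$.

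For $u\in G$ put $f=u^{-1}gu$ and $h=f^{-1}g$. Then $\delta_h(y)=d(fy,gy)$ and
\[
\Theta^h_A(x)=\min_{a,a'\in A}\ d(x,a)\oplus d(fa,ga')\oplus d(a',x).
\]
Fix $A$, $x\notin A$ and $\mu\in S$; the case $x\in A$ of mobility is trivial. Consider the set of $u$ such that either $\mu\notin\Theta^h_A(x)$, or $d(fy,gy)\geq\min\{\mu,\eta\}$ for some $y\equiv_Ax$. This set is open. There are countably many such sets, so by the Baire category theorem it suffices to show that each is dense.

Let $u_0\in G$ and $f_0=u_0^{-1}gu_0$, and let $F\supseteq A\cup f_0A$ be finite. We look for $u=u_0v$ with $v\in G_F$. For all such $u$, the map $f=v^{-1}f_0v$ agrees with $f_0$ on $A$. So $\Theta^h_A(x)$ does not depend on $v$, and we may assume that it contains $\mu$.

We first choose $y$. For $z,z'\in F$ the cut $d_A(x,z')\oplus d(f_0z',z)\oplus d_A(g^{-1}z,x)$ contains $\Theta^h_A(x)$. By continuity and Corollary~\ref{cor:floor} there is $y\equiv_Ax$ outside $F\cup g^{-1}F$ such that
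\begin{equation}\label{eq:y}
\mu\in d(y,z')\oplus d(f_0z',z)\oplus d(z,gy)\qquad\text{for all }z,z'\in F.
\end{equation}
This depends only on the distances from $y$ to $F\cup g^{-1}F$. Applying Lemma~\ref{lem:almost} over that set with $\theta=0$, we may assume that $r=\delta_g(y)$ is positive.

Next we choose $y'$. By \eqref{eq:y} we have $\mu\in d_F(y,f_0^{-1}z)\oplus d(z,gy)$ for all $z\in F$. Since $d(z,gy)\in d(z,y)\oplus r$, we also have $\mu\in r\oplus\Theta_F^{f_0}(y)$. Apply Lemma~\ref{lem:enlarge} for $f_0$ to enlarge $F$ to $F\cup f_0^{-1}F$, and then, if $r<\eta$, apply the claim for $f_0$ over the larger set. We obtain $y'\equiv_Fy$ such that, with $r'=d(y',f_0y')$,
\[
\mu\in d(f_0y',z)\oplus d(z,gy)\ \text{ for all }z\in F,\qquad\text{and}\qquad \mu\in r\oplus r'\ \text{ or }\ \max\{r,r'\}\geq\eta.
\]

Finally take $v_1\in G_F$ with $v_1y=y'$, and put $q=v_1^{-1}f_0y'$. Then $q\equiv_Ff_0y'$ and $d(q,y)=r'$. Hence $d_{F\cup\{y\}}(q,gy)$ is the minimum of $r\oplus r'$ and of cuts containing $\mu$, so it contains a number which is at least $\min\{\mu,\eta\}$. Corollary~\ref{cor:floor} gives $v_2\in G_{F\cup\{y\}}$ with $d(v_2q,gy)\geq\min\{\mu,\eta\}$. For $v=v_1v_2^{-1}$ we have $fy=v^{-1}f_0y'=v_2q$, as required.
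\end{proof}

\section{Simplicity of the Isometry Groups of Urysohn Metric Spaces}

In this section $S$ is again arbitrary. We show that the conjugates of a mobile isometry generate $G$, and then settle the cases in which $G$ is not simple.

\subsection{Basic Construction}

Mobility extends from points to finite sets.

\begin{lem}\label{lem:tuple}
Let $g$ be $\eta$-mobile, let $X\subseteq\U$ be finite, and let $\mu(x,x')\in\Theta_A(x,x')$ for $x,x'\in X$. Then some $u\in G_A$ satisfies $d(ux,gux')\geq\min\{\mu(x,x'),\eta\}$ for all $x,x'\in X$.
\end{lem}

\begin{proof}
We may assume that $A\subseteq X$, and we use induction on $|X\setminus A|$. If $X=A$, take $u=1$. Otherwise write $X=Z\cup\{x\}$ with $A\subseteq Z$ and $x\notin Z$. By the triangle inequality and continuity, there are numbers $\mu'(z,z')\in\Theta_A(z,z')$, at least as large as $\mu(z,z')$, such that for all $z,z'\in Z$,
\begin{gather*}
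\mu(x,z')\in d(x,z)\oplus\mu'(z,z'),\qquad \mu(z,x)\in\mu'(z,z')\oplus d(z',x),\\
\mu(x,x)\in d(x,z)\oplus\mu'(z,z')\oplus d(z',x).
\end{gather*}
By induction, after moving $X$ by an element of $G_A$, we have $d(z,gz')\geq\min\{\mu'(z,z'),\eta\}$ on $Z$. Therefore the cuts
\[
d_Z(x,gz'),\qquad d_Z(x,g^{-1}z),\qquad \Theta_Z(x)
\]
contain numbers which are at least $\min\{\mu(x,z'),\eta\}$, $\min\{\mu(z,x),\eta\}$ and $\min\{\mu(x,x),\eta\}$ respectively. Use Lemma~\ref{lem:enlarge} with these numbers to enlarge $Z$ to $Z\cup gZ\cup g^{-1}Z$, and then use mobility over the larger set. This gives $y\equiv_Zx$ for which $d(y,gz')$, $d(z,gy)$ and $d(y,gy)$ are as large as required. Move $x$ to $y$ by an element of $G_Z$.
\end{proof}

\subsection{Polygons}

To write a given map on a finite set as a product of conjugates, we place the intermediate images of that set around a cycle. The work lies in showing that the resulting polygons are metric.

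\begin{lem}\label{lem:polygon}
Let $h$ be $\eta$-mobile. Let $N\geq1$ be such that the sum of any $N$ elements of $S$, each at least $\eta$, is $S$, and put $n=6N+6$. Then every element of $G$ is a product of $2n$ conjugates of $h$.
\end{lem}

\begin{proof}
The lemma follows by a category argument from the next statement.

\begin{claim*}
Let $f_1,\dots,f_n$ be conjugates of $h$, and let $O\subseteq\U$ be finite and non-empty. Then the products $f_n'\cdots f_1'$, where each $f_j'$ is conjugate to $f_j$ by an element of $G_O$, are dense in some coset $G_O\varphi$.
\end{claim*}

To prove the claim, put $P_j=O\cup f_j^{-1}O$. Conjugating $f_j$ by $v\in G_O$ replaces $P_j$ by $vP_j$, and does not change any cut $d_O$ involving the points of $P_j$. Lemma~\ref{lem:split} supplies floors for the distances between consecutive sets $P_j$, and Corollary~\ref{cor:floor} lets us meet them by moving $P_2,\dots,P_n$ in turn. So we may assume that
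\begin{equation}\label{eq:P}
d_O(p,p'')\subseteq d(p,p')\oplus d(p',p'')\qquad\text{for }p\in P_{j-1},\ p'\in P_j,\ p''\in P_{j+1},
\end{equation}
whenever $1<j<n$. Let $\varphi_0=1$, $\varphi_j=f_j\cdots f_1$ and $\varphi=\varphi_n$. Given $\psi\in G_O\varphi$ and a finite set $X$, we shall find a product $f_n'\cdots f_1'$ that agrees with $\psi$ on $X$.

\medskip\noindent\emph{Choosing floors.}
For $x,x'\in X$ and $1\leq j\leq n$, put $C_j(x,x')=d_{P_j}(\varphi_{j-1}x,\varphi_jx')$. Consider any sequence $x^0,\dots,x^n$ in $X$, and write $z_j=\varphi_jx^j$ and $C_j=C_j(x^{j-1},x^j)$. Let $p,p',p''$ attain the minima which define $C_{j+1},C_{j+2},C_{j+3}$. The triangle inequality and \eqref{eq:P} give
\begin{align*}
C_{j+1}\oplus C_{j+2}\oplus C_{j+3}&\supseteq d(z_j,p)\oplus d(p,p')\oplus d(p',p'')\oplus d(p'',z_{j+3})\\
&\supseteq d(z_j,p)\oplus d_O(p,p'')\oplus d(p'',z_{j+3})\\
&\supseteq d_O(z_j,z_{j+3}).
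\end{align*}
For $0\leq j\leq n-6$, apply Lemma~\ref{lem:split} to $z_j,z_{j+3},z_{j+6}$. It gives numbers $e\in C_{j+1}\oplus C_{j+2}\oplus C_{j+3}$ and $e'\in C_{j+4}\oplus C_{j+5}\oplus C_{j+6}$ with $d_O(z_j,z_{j+6})\subseteq e\oplus e'$. There are finitely many sequences. So by continuity there are numbers $\mu_j(x,x')\in C_j(x,x')$ such that, for every sequence and with $\mu_j=\mu_j(x^{j-1},x^j)$,
\begin{equation}\label{eq:six}
d_O(z_j,z_{j+6})\subseteq\mu_{j+1}\oplus\dots\oplus\mu_{j+6}\qquad(0\leq j\leq n-6).
\end{equation}

By the triangle inequality, $C_j(x,x')\subseteq\Theta^{f_j}_{P_j}(\varphi_{j-1}x,\varphi_{j-1}x')$. Each $f_j$ is $\eta$-mobile, so Lemma~\ref{lem:tuple} gives $t_j\in G_{P_j}$ such that the maps $\alpha_j=t_j\varphi_{j-1}$ and $\beta_j=f_j\alpha_j$ satisfy
\begin{equation}\label{eq:kappa}
d(\alpha_jx,\beta_jx')\geq\min\{\mu_j(x,x'),\eta\}\qquad(x,x'\in X).
\end{equation}
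Since $t_j$ fixes $O$ and $f_j^{-1}O$ pointwise, we have $\alpha_jx\equiv_O\varphi_{j-1}x$ and $\beta_jx\equiv_O\varphi_jx$. Also $\psi x\equiv_O\varphi_nx$.

\medskip\noindent\emph{The graph.}
Take as vertices the points of $O$ together with $n+1$ disjoint copies $X_0,\dots,X_n$ of $X$. For $1\leq j\leq n$, put a clique on $O\cup X_{j-1}\cup X_j$, labelled by the distances between the points of $O$, $\alpha_jX$ and $\beta_jX$. Put one more clique on $O\cup X_0\cup X_n$, labelled by the distances between the points of $O$, $X$ and $\psi X$. The labels agree where the cliques overlap.

We check that this graph is consistent. Every triangle lies in one of the cliques. A longer chordless cycle avoids $O$, whose vertices are adjacent to all others, and it contains at most one vertex of each $X_j$. It is therefore a polygon given by a sequence $x^0,\dots,x^n$ as above. Its sides are $\kappa_j=d(\alpha_jx^{j-1},\beta_jx^j)$ for $1\leq j\leq n$, and $\kappa_0=d(\psi x^n,x^0)$. Read indices modulo $n+1$. For every $j$ and every $q\in O$,
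\begin{equation}\label{eq:tri}
\kappa_j,\ d(z_{j-1},q),\ d(z_j,q)\quad\text{are the sides of a triangle in }\U.
\end{equation}

Fix $i$; we show that $\kappa_i$ lies in the sum $\Sigma$ of the other sides. If $N$ of the other sides are at least $\eta$, then $\Sigma=S$. If not, then by \eqref{eq:kappa} all but at most $N$ of the indices $j\in\{1,\dots,n\}$ satisfy both $j\neq i$ and $\kappa_j\geq\mu_j$. These at least $5N+6$ indices form at most $N+1$ intervals, so six of them, say $j+1,\dots,j+6$, are consecutive. By \eqref{eq:six} there is $q\in O$ with
\[
d(z_j,q)\oplus d(q,z_{j+6})\subseteq\kappa_{j+1}\oplus\dots\oplus\kappa_{j+6}.
\]
Now add the remaining sides of $\Sigma$ one at a time, moving outwards from $z_j$ to $z_i$ and from $z_{j+6}$ to $z_{i-1}$. By \eqref{eq:tri} we get $d(z_i,q)\oplus d(q,z_{i-1})\subseteq\Sigma$, and so $\kappa_i\in\Sigma$.

By Lemma~\ref{lem:complete} the graph is realized by a map $\iota$ which fixes $O$, sends $X_0$ to $X$, and sends $X_n$ to $\psi X$. By homogeneity there is $v_j\in G_O$ which, for each $x\in X$, carries $\alpha_jx$ and $\beta_jx$ to the images under $\iota$ of the copies of $x$ in $X_{j-1}$ and $X_j$. With $f_j'=v_jf_jv_j^{-1}$, the product $f_n'\cdots f_1'$ agrees with $\psi$ on $X$. This proves the claim.

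\medskip\noindent\emph{Category.}
We finish as in \cite{TZ1}. Define $\Phi\colon G^n\to G$ by
\[
\Phi(u_1,\dots,u_n)=(u_nhu_n^{-1})\cdots(u_1hu_1^{-1}).
\]
This map is continuous, and by the claim the image of each non-empty open set is somewhere dense. So preimages of closed nowhere dense sets are nowhere dense, and the image $T$ of $\Phi$ is not meagre. The set $T$ is invariant under conjugation. It is analytic, and so has the Baire property \cite[21.6]{Ke}.

Conjugation is topologically transitive on $G$. Indeed, given two finite partial isometries, choose a positive $s\in S$ which bounds the distances among the points involved. Conjugate one of the maps so that each of its points is at distance $s$ from each point of the other. Their union is then a partial isometry. By the topological zero-one law \cite[8.46]{Ke}, an invariant set with the Baire property is meagre or comeagre, and so $T$ is comeagre. Hence $T$ meets $kT^{-1}$ for every $k\in G$, that is, $G=TT$.
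\end{proof}

\subsection{The Remaining Cases}

The normal subgroups which prevent simplicity are detected by involutions of constant displacement. Their construction is that of \cite[Lemma 3.10]{BLPS}, without the partition.

\begin{lem}\label{lem:notsimple}
If $S$ is unbounded, then $1\neq B\neq G$. If $S$ is not archimedean, or has only one positive element, then $G$ is not simple.
\end{lem}

\begin{proof}
For each positive $s\in S$ there is an involution $\sigma\in G$ with $d(x,\sigma x)=s$ for all $x$. To see this, suppose that $\sigma$ is defined on a finite invariant set $F$, and let $x\notin F$. Choose $y$ with $d(y,x)=s$ and $d(y,a)=d(x,\sigma a)$ for $a\in F$. Such a point exists, because each new triangle has the same sides as a triangle in $F\cup\{x\}$. Extend $\sigma$ by exchanging $x$ and $y$, and continue. In particular $B\neq1$.

If $S$ is unbounded, then any finite partial isometry extends by a pair $x\mapsto y$ with $d(x,y)=s$, for every large enough $s\in S$: put $x$ and $y$ at distance $s$ from each other and from all earlier points. A back-and-forth construction now gives an unbounded isometry.

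If $S$ is not archimedean, let $E$ be a proper closed cut containing some $s>0$. The isometries $g$ with $d(x,gx)\in E$ for all $x$ form a normal subgroup. It contains $\sigma$, and it is proper because $G$ is transitive. If $S$ has only one positive element, then $G$ is the symmetric group of a countably infinite set, and the finitary permutations form a proper normal subgroup.
\end{proof}

This completes the proof of the Main Theorem. We also record the version for complete spaces, which contains the simplicity theorems of \cite{TZ1,TZ2}.

\begin{coroll}\label{cor:complete}
Let $\V$ be a complete separable homogeneous metric space which embeds every finite metric space with distances in its spectrum $S$. Suppose that $S$, which may be uncountable, is archimedean and has at least two positive elements. If $S$ is bounded, then the isometry group of $\V$ is simple. If $S$ is unbounded, then this group is the normal closure of each unbounded isometry.
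\end{coroll}

\begin{proof}
Let $g,k$ be isometries of $\V$, with $g\neq1$, and $g$ unbounded if $S$ is. By closing off in countably many steps, find a countable dense set $\U\subseteq\V$, invariant under $g^{\pm1}$ and $k^{\pm1}$, whose spectrum $S_0$ has the following properties.
\begin{enumerate}
\item $S_0$ is dense in $S$ and has at least two positive elements.
\item Every one-point extension of a finite subset of $\U$ with distances in $S_0$ is realized in $\U$.
\item For all positive $s,c\in S_0$ there are $c_1=s,c_2,\dots,c_m=c$ in $S_0$ with $c_{i+1}\leq c_i+s$.
\end{enumerate}
Then $\U$ is an ordinary countable Urysohn space with archimedean spectrum $S_0$. By the Main Theorem, the restriction of $k$ is a product of conjugates of the restrictions of $g^{\pm1}$. The conjugating isometries extend uniquely to $\V$, and the equation persists by continuity of isometries.
\end{proof}

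\section{Conclusion}

For countable Urysohn spaces, ordinary or sharp, the only obstructions to simplicity of the isometry group are an unbounded spectrum, a proper closed cut containing a positive number, and the case of the symmetric group.

The second obstruction is exactly imprimitivity. Such a cut $E$ defines the non-trivial invariant equivalence relation $d(x,y)\in E$. Conversely, if an invariant equivalence relation identifies one pair at distance $s>0$, then it identifies all such pairs. When $S$ is archimedean, Lemma~\ref{lem:complete} joins any two points by a chain of steps of length $s$, so the relation is universal. Thus, apart from the symmetric group, $G$ is simple if and only if $\U$ is bounded and $G$ acts primitively.

Lemma~\ref{lem:polygon} does not assume that the spectrum is archimedean, but our construction of mobile isometries does. This leaves the following.

\begin{problem*}
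Describe the maximal normal subgroups of the isometry group of a countable Urysohn space whose spectrum is not archimedean.
\end{problem*}

\end{document}
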